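\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Isospectrality from One Factorization:\\
Quantum Graphs and Induced Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Band, Parzanchevski and Ben-Shach showed that the quotients of a quantum
graph by a representation and by its induction are isospectral. We give a
short, self-contained proof of their theorem, including the existence of
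the quotients. The averaging operators of the two representations satisfy
$P_{\Ind R}=TP_RS$ with $ST=I$, as one line of computation shows. Taking
traces gives the isospectrality. Taking images shows that, in suitable
bases, the two quotients have the very same Laplacian. The action need not
be free, and the proof uses no stabilizers, double cosets, orthogonality
relations or reciprocity theorem.
\end{abstract}

\section{Introduction}

Kac's question of 1966, whether the shape of a drum can be heard
\cite{Kac}, set off a long search for different objects with equal spectra.
Sunada \cite{Sunada} found a group-theoretic source of such objects, and
Gordon, Webb and Wolpert \cite{GWW} drew on it to answer the question in
the negative. Sunada's theorem has since been proved in several ways, among
them transplantation \cite{Buser,Berard} and Frobenius reciprocity
\cite{Pesce}; see the survey \cite{Brooks}. Gutkin and Smilansky \cite{GS}
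took up the question for quantum graphs.

Band, Parzanchevski and Ben-Shach \cite{BPB} extended Sunada's method by
dividing a graph $\Gamma$ by a representation rather than by a group. Their
main result \cite[theorem 4.3]{BPB} says that if a finite group $G$ acts on
$\Gamma$ and $R$ is a representation of $H\le G$, then $\Gamma/R$ and
$\Gamma/\Ind_H^GR$ are isospectral. The printed proof is brief because it
rests on two outside results. The equality of multiplicities is quoted as
Frobenius reciprocity. The existence of graphs with these multiplicities,
without which the theorem would say nothing about graphs, is proved by
Parzanchevski and Band \cite{PB}. They choose a basis adapted to the
stabilizer of each edge representative and compute the new vertex matrices.
The transplantation between the two quotients is then found in
\cite[section 7.4]{BPB} by means of double cosets and Mackey's theorem.

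The simplest complete treatment known to us is that of Band, Berkolaiko,
Joyner and Liu \cite{BBJL}, who also showed that the quotient of a
self-adjoint graph can be taken self-adjoint. They build an orthonormal
basis of intertwiners from vectors fixed by stabilizers, and compute a
finite-dimensional operator in that basis. They then apply Frobenius
reciprocity, supplemented by propositions showing that it respects the inner
product and the operator. A further argument carries the construction from
matrices to quantum graphs.

Here all of this is replaced by one operator, the average $P_R$, and one
identity, equation \eqref{eq:factor}. The trace of $P_R$ is the multiplicity
in question and its image is the space of functions on the quotient, so the
identity compares the spectra and the graphs at once. Any basis of the image,
chosen orbit by orbit, will serve. For this reason no special basis has to
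be built, and fixed points need no separate treatment.

Our contribution is the proof; its ingredients are familiar. Averaging is a
standard tool, and the trace of \eqref{eq:factor} is the classical character
computation behind reciprocity \cite{Serre}. Viewing the quotient as an
encoding of equivariant functions is due to \cite{BPB,PB}, and the use of
orthonormal coordinates on each orbit is due to \cite{BBJL}. That induction
leaves the quotient itself unchanged is implicit in
\cite[proposition 7.4]{BPB} and was proved for the regular representation by
Mutlu \cite{Mutlu}. It has counterparts for $G$-sets \cite{Par} and for
coverings of discrete graphs \cite{CK}.

Section \ref{sec:graphs} fixes the notation, and section \ref{sec:example}
shows the idea on a small graph. The whole proof is in sections
\ref{sec:algebra} and \ref{sec:construction}. Section \ref{sec:further}
identifies our graphs with those of \cite{BPB} and derives the
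transplantation.

\section{Quantum graphs}\label{sec:graphs}

Let $\Gamma$ have finite sets $V$ of vertices and $E$ of edges, with
parallel edges allowed. Each edge $e$ is an interval $[0,l_e]$. A function
on $\Gamma$ is a function on the disjoint union of these intervals, whose
points we write as $x=(e,s)$. At a vertex $v$ of degree $d_v$, the values
and outgoing derivatives of $f$ form its \emph{boundary data}
$(f|_v,f'|_v)\in K_v=\C^{d_v}\oplus\C^{d_v}$. The vertex condition is
\[
A_vf|_v+B_vf'|_v=0,\qquad\text{that is,}\qquad
(f|_v,f'|_v)\in L_v:=\ker\,(A_v\ B_v).
\]
In a \emph{quantum graph} the matrices $A_v,B_v$ are square. If any number
of rows is allowed, one speaks of a \emph{generalized} quantum graph
\cite{PB}. The \emph{Neumann} condition asks that the values agree and the
derivatives sum to zero.

For $\lambda\in\C$, let $\Phi_\Gamma(\lambda)$ be the space of solutions of
$-f''=\lambda f$ that satisfy all the vertex conditions. Its dimension
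$\sigma_\Gamma(\lambda)$ is at most $2|E|$. The function $\sigma_\Gamma$ is
the \emph{spectrum}, and graphs with equal spectra are \emph{isospectral}.

By Kostrykin and Schrader \cite{KS}, the Laplacian of a quantum graph is
self-adjoint if and only if $\rank(A_v\ B_v)=d_v$ and
$A_vB_v^\dagger=B_vA_v^\dagger$ at every vertex. With $J(a,b)=(b,-a)$, these
two conditions amount to
\begin{equation}\label{eq:sa}
JL_v=L_v^\perp .
\end{equation}
Indeed, $L_v^\perp$ is the column space of $(A_v\ B_v)^\dagger$. The first
condition therefore says $\dim L_v^\perp=\dim L_v$, the second says
$JL_v^\perp\subseteq L_v$, and $J^2=-I$. Any subspace satisfying
\eqref{eq:sa} has dimension $d_v$, and so can be described by square
matrices.

Throughout, a finite group $G$ acts on $\Gamma$, preserving incidence,
lengths and vertex conditions. It acts on each $\Phi_\Gamma(\lambda)$ by
$(gf)(x)=f(g^{-1}x)$. As in \cite{BPB}, we may assume that adjacent vertices
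lie in different orbits: it suffices to put a Neumann vertex at the middle
of every edge, which changes no eigenfunction. We number the vertex orbits
and direct each edge towards the higher number. The action then takes the
form $g(e,s)=(ge,s)$.

\section{A basic example}\label{sec:example}

Let $\Gamma$ be a star with three edges of length $l$, directed away from
the centre, with Neumann conditions everywhere. Let $G=S_3$ permute the
edges, and let $R$ be the trivial representation of
$H=\{\mathrm{id},(2\,3)\}$. An $H$-invariant function has restrictions
$(a,b,b)$ to the three edges, and its vertex conditions read
\begin{equation}\label{eq:star}
a(0)=b(0),\qquad a'(0)+2b'(0)=0,\qquad a'(l)=b'(l)=0 .
\end{equation}
This is a quantum graph with two edges, the quotient $\Gamma/R$.

The induced representation is the permutation representation of $S_3$. Its
quotient should encode triples of functions with $gf_j=f_{g(j)}$. In such a
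triple the restriction of $f_j$ to the $i$th edge depends only on whether
$i=j$, so
\[
f_1=(a,b,b),\qquad f_2=(b,a,b),\qquad f_3=(b,b,a).
\]
The triple is just the list of translates of one $H$-invariant function.
Translation preserves the vertex conditions, so we meet the same two
unknowns and the same conditions \eqref{eq:star}. The operator $T$ below
forms this list of translates in general.

\section{Averaging and isospectrality}\label{sec:algebra}

Let $R$ be a representation of a subgroup $H\le G$, given by matrices
$\rho(h)\in GL_d(\C)$. We recall two definitions from \cite{BPB}, in which
$\chi$ denotes a character.

\begin{defn}
The \emph{$R$-spectrum} of $\Gamma$ is
\[
\sigma_\Gamma^R(\lambda)
=\langle\chi_R,\chi_{\Phi_\Gamma(\lambda)}\rangle_H
=\frac1{|H|}\sum_{h\in H}\chi_R(h)\,\chi_{\Phi_\Gamma(\lambda)}(h^{-1}).
\]
\end{defn}

\begin{defn}
A graph $\Gamma'$ is called a \emph{$\Gamma/R$-graph} if
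$\sigma_{\Gamma'}\equiv\sigma_\Gamma^R$.
\end{defn}

For a row $F=(f_1,\dots,f_d)$ of functions on $\Gamma$, or on any other set
on which $H$ acts, define the average
\begin{equation}\label{eq:P}
(P_RF)(x)=\frac1{|H|}\sum_{h\in H}F(hx)\rho(h).
\end{equation}
On $\Phi_\Gamma(\lambda)^d$, the term indexed by $h$ is the tensor product
of the action of $h^{-1}$ with right multiplication by $\rho(h)$. Its trace
is the product of the two traces, so
\begin{equation}\label{eq:trace}
\sigma_\Gamma^R(\lambda)=\tr\big(P_R|_{\Phi_\Gamma(\lambda)^d}\big).
\end{equation}

\begin{thm}[{\cite[theorem 4.3]{BPB}}]\label{thm:main}
For every $H\le G$ and every representation $R$ of $H$ we have
$\sigma_\Gamma^R\equiv\sigma_\Gamma^{\Ind_H^GR}$. Thus every
$\Gamma/R$-graph is isospectral to every $\Gamma/\Ind_H^GR$-graph.
\end{thm}

\begin{proof}
Let $t_1,\dots,t_n$ represent the left cosets of $H$. By the definition of
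induction, the matrix of $g$ in $\Ind R=\Ind_H^GR$ has $(i,j)$ block
$\rho(h)$ if $g=t_iht_j^{-1}$ with $h\in H$, and $0$ otherwise. Write a row
of length $nd$ as $\widehat F=(F_1,\dots,F_n)$, and put
\[
(TF)_j(x)=F(t_j^{-1}x),\qquad
(S\widehat F)(x)=\frac1n\sum_{i=1}^nF_i(t_ix).
\]
Inserting the blocks in \eqref{eq:P} gives
\[
(P_{\Ind R}\widehat F)_j(x)
=\frac1{n|H|}\sum_{i=1}^n\sum_{h\in H}F_i(t_iht_j^{-1}x)\rho(h)
=(P_RS\widehat F)(t_j^{-1}x).
\]
This is the first of the following identities, and the second is immediate:
\begin{equation}\label{eq:factor}
P_{\Ind R}=TP_RS,\qquad ST=I .
\end{equation}
Both $S$ and $T$ take rows with entries in $\Phi_\Gamma(\lambda)$ to such
rows. On these rows $\tr P_{\Ind R}=\tr(P_RST)=\tr P_R$, and
\eqref{eq:trace} completes the proof.
\end{proof}

\begin{cor}\label{cor:pair}
Representations $R_1,R_2$ of subgroups $H_1,H_2\le G$ with isomorphic
inductions to $G$ have isospectral quotients.
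\end{cor}

\begin{rem*}
The numerical equality in theorem \ref{thm:main} is equivalent to Frobenius
reciprocity, so every self-contained proof of it must also prove
reciprocity. To see this, embed an arbitrary representation $N$ of $G$ in
$\C^E$, where $E$ is a union of copies of $G$. Join two vertices by unit
edges indexed by $E$, and set $L_v=N\oplus N^\perp$ at both. A function
$a+sb$ satisfies these conditions exactly when $a\in N$ and $b=0$, so
$\Phi_\Gamma(0)\cong N$. The advantage of computing \emph{before} taking the
trace is that the same line also compares the graphs, as we now show.
\end{rem*}

\section{The construction of the quotient graph}\label{sec:construction}

Call a row $F$ \emph{equivariant} if $F(hx)\rho(h)=F(x)$ for all $h\in H$
and all $x$. The operator $P_R$ fixes equivariant rows, and reindexing the
sum \eqref{eq:P} shows that $P_RF$ is always equivariant. Hence $P_R$ is a
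projection onto the equivariant rows. The quotient graph is obtained by
putting coordinates on its image.

For each $H$-orbit $c\subseteq E$, let $U_c$ be the finite-dimensional
space of equivariant maps $c\to\C^d$, and choose any basis
$\{\theta_{c,k}\}_k$ of it. Define $\Gamma_R$ as follows.
\begin{itemize}
\item Its vertices are the $H$-orbits $w\subseteq V$.
\item It has one edge $(c,k)$ for each basis vector. This edge has the
common length of the edges in $c$, and runs from the orbit of their initial
vertices to the orbit of their terminal vertices.
\item A function $u$ on $\Gamma_R$ is decoded into a row on $\Gamma$ by
\begin{equation}\label{eq:decode}
(\Theta u)(e,s)=\sum_k u_{c,k}(s)\,\theta_{c,k}(e)\qquad(e\in c).
\end{equation}
The condition on $u$ at $w$ is that every entry of $\Theta u$ satisfy the
conditions of $\Gamma$ at every $v\in w$.
\end{itemize}
The coefficients in \eqref{eq:decode} do not depend on $s$, so this
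condition is a system of homogeneous linear equations in $u|_w$ and
$u'|_w$. Thus $\Gamma_R$ is a generalized quantum graph. Vertices left
without edges are discarded.

\begin{prop}\label{prop:exist}
$\Gamma_R$ is a $\Gamma/R$-graph. If the Laplacian of $\Gamma$ is
self-adjoint, then $\Gamma_R$ is a quantum graph, and its Laplacian is
self-adjoint when the bases are orthonormal for the norm
$\|\theta\|^2=\sum_{e\in c}|\theta(e)|^2$.
\end{prop}

\begin{proof}
A row $F$ on $\Gamma$ is equivariant exactly when $e\mapsto F(e,s)$ belongs
to $U_c$ for each $c$ and $s$. So $\Theta$ is a bijection onto the
equivariant rows. It commutes with differentiation, and it matches the
vertex conditions by their definition. It therefore maps
$\Phi_{\Gamma_R}(\lambda)$ onto $P_R\big(\Phi_\Gamma(\lambda)^d\big)$. The
rank of a projection is its trace, so \eqref{eq:trace} gives
$\sigma_{\Gamma_R}\equiv\sigma_\Gamma^R$.

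Now let $\Gamma$ be self-adjoint and the bases orthonormal, and fix $w$. The
boundary data of rows at the vertices of $w$ form the space
$K=\bigoplus_{v\in w}K_v^d$, and the permitted data form
$L=\bigoplus_{v\in w}L_v^d$. By \eqref{eq:sa}, $K=L\oplus JL$ orthogonally.
The projection $P=P_R$ acts on $K$ by the same formula on values and on
derivatives, so it commutes with $J$. It preserves $L$ because $H$ preserves
the vertex conditions. Hence
\[
PK=PL\oplus JPL,
\]
and this sum is orthogonal, since its terms lie in $L$ and $JL$. On boundary
data, $\Theta$ is an isometry of $K_w$ onto $PK$ which commutes with $J$ and
carries $L_w$ onto $L\cap PK=PL$. So $L_w$ satisfies \eqref{eq:sa}, and in
particular $\dim L_w=d_w$. A change of bases does not affect this dimension,
so the vertex matrices can be taken square for all bases.
\end{proof}

Applied to $R$ and to $\Ind R$, the proposition supplies the graphs of which
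theorem \ref{thm:main} speaks. Taking images in \eqref{eq:factor} explains
why they are isospectral.

\begin{thm}\label{thm:same}
For any bases defining $\Gamma_R$, there are bases for which
$\Gamma_{\Ind R}$ has the same edges and the same equations at their ends.
The only difference is that the vertices of $\Gamma_R$ lying in one
$G$-orbit are listed as a single vertex, with no coupling between them. In
particular, the two Laplacians are equal.
\end{thm}

\begin{proof}
The identities \eqref{eq:factor} hold for rows on any $G$-set. Apply them to
a $G$-orbit $C\subseteq E$. Since $S$ is onto and $T$ is one-to-one, $T$ maps
the image of $P_R$, which is $\bigoplus_{c\subseteq C}U_c$, bijectively onto
the image of $P_{\Ind R}$. Use the vectors $T\theta_{c,k}$ as the basis of
the latter, where $\theta_{c,k}$ is extended by zero to $C$. Then
$\Gamma_{\Ind R}$ has the edges $(c,k)$, and its decoding map is $T\Theta$.
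The entries of $T\Theta u$ are the translates by $t_1,\dots,t_n$ of the
entries of $\Theta u$. They therefore satisfy the conditions on a $G$-orbit
$W\subseteq V$ if and only if the entries of $\Theta u$ do. This means that
$u$ satisfies the condition of $\Gamma_R$ at each $w\subseteq W$.
\end{proof}

\section{Further consequences}\label{sec:further}

\subsection{The original recipe and non-free actions}

The proof did not use the recipe of \cite[sections 6 and 7.2]{BPB}. We check
that it nevertheless concerns the same graphs. Fix $e\in c$, with stabilizer
$H_e$. An element $\theta\in U_c$ is determined by the row vector
$y=\theta(e)$ through $\theta(he)=y\rho(h)^{-1}$, and the only constraint is
$y\rho(h)=y$ for $h\in H_e$. Averaging over $H_e$ shows that restriction
identifies such rows with the functionals on the fixed space
$R^{H_e}\subseteq\C^d$. Thus $U_c$ is dual to $R^{H_e}$. Choosing a basis of
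$U_c$ is the same as choosing a basis $\{b_k\}$ of $R^{H_e}$, and the
coordinates of an equivariant row $F$ are then
\[
u_{c,k}(s)=F(e,s)\,b_k .
\]
This is the encoding of \cite{BPB}. The vertex matrices given there express
that the decoded row satisfies the conditions of $\Gamma$ at one vertex of
each orbit \cite[section 4.2]{PB}, and by equivariance it then satisfies
them on the whole orbit. So the two constructions yield the same graphs.

It is asked in \cite[section 10]{BPB} whether a choice of basis always makes
$\Gamma/\Ind R$ the same as $\Gamma/R$. Theorem \ref{thm:same} says that it
does, when a basis is chosen for each edge orbit, as the general recipe
allows, and uncoupled vertices are split, as in \cite[section 5]{BPB}.

\subsection{Transplantation}

A \emph{transplantation} is a linear bijection between the functions on two
graphs which mixes edges of equal length with constant coefficients and maps
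each eigenspace onto the corresponding one. The next statement contains
propositions 7.3 and 7.4 and corollary 7.6 of \cite{BPB}.

\begin{cor}
Under the hypothesis of corollary \ref{cor:pair}, there is a transplantation
from $\Gamma_{R_1}$ to $\Gamma_{R_2}$, whichever bases define them.
\end{cor}

\begin{proof}
By theorem \ref{thm:same} we may replace $R_1,R_2$ by their inductions, so
that both are representations of $G$ and $\rho_2=Q^{-1}\rho_1Q$ for an
invertible matrix $Q$. The map $F\mapsto FQ$ takes the $\rho_1$-equivariant
rows onto the $\rho_2$-equivariant ones, and $F$ has its entries in
$\Phi_\Gamma(\lambda)$ if and only if $FQ$ does. The required map is
$u\mapsto\Theta_2^{-1}\big((\Theta_1u)Q\big)$. On each edge orbit it is
given by a constant change-of-basis matrix.
\end{proof}

\subsection{Drums, manifolds and Sunada's theorem}

The proof of theorem \ref{thm:main} uses only that $\Phi_\Gamma(\lambda)$ is
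a finite-dimensional $G$-invariant space of functions. The equality of the
$R$-spectrum and the $\Ind R$-spectrum therefore holds also for a drum or a
compact manifold $M$ on which $G$ acts by isometries preserving the boundary
conditions. If the action is free and $R$ is trivial, then $P_R$ projects
onto the functions on $M/H$, and the $R$-spectrum is the spectrum of $M/H$.
Hence $M/H_1$ and $M/H_2$ are isospectral when the permutation
representations on $G/H_1$ and $G/H_2$ are isomorphic. This is Sunada's
theorem in the form used in \cite{Pesce}.

\section{Summary and open questions}

The quotient $\Gamma/R$ is the image of the projection $P_R$ written in
coordinates, and induction replaces $P_R$ by $TP_RS$. The equality of the
spectra, the equality of the Laplacians and the transplantation all follow
from this. We assumed neither that the action is free nor that $\rho$ is
irreducible or unitary. Self-adjointness of $\Gamma$ enters only in the
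second half of proposition \ref{prop:exist}; without it the quotient is a
generalized quantum graph, exactly as in \cite{PB}. The one result quoted in
the proof is the criterion of \cite{KS}, and it plays no part in the
isospectrality.

The argument is indifferent to the choice of bases, and so it does not say
which bases give attractive graphs. In particular, it leaves untouched the
problem raised in \cite{BPB} of deciding when a quotient can be given
Neumann conditions only.

\end{document}
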